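\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Br}{Br}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Reflections and motives of K3 surfaces]{Reflections and the motives of
twisted derived equivalent K3 surfaces}
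\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fu and Vial: over any field, the
Frobenius algebra structure on the Chow motive of a K3 surface is invariant
under twisted derived equivalence. We compose the Mukai vector of a
Fourier--Mukai kernel with at most two reflections, so that it respects the
Beauville--Voisin zero-cycles. The codimension-$2$ component of the result is
the required isomorphism. The argument takes place over the ground field and
uses no decomposition of the motive. For kernels of non-zero rank, it gives a
closed formula.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Isogenies and motives of K3 surfaces}
By the global Torelli theorem, a complex projective K3 surface $S$ can be
recovered from the lattice $\HH^2(S,\Z)$ with its Hodge structure. Rational
coefficients give a coarser relation: $S$ and $S'$ are \emph{isogenous} when
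$\HH^2(S,\Q)$ and $\HH^2(S',\Q)$ are Hodge isometric. After work of Mukai
\cite{Mukai} and Buskin \cite{Buskin}, Huybrechts \cite{HuyIso} identified
isogeny with a relation that makes sense over any field $k$. Two K3 surfaces
$S$ and $S'$ over $k$ are \emph{twisted derived equivalent} if they are joined
by a chain of K3 surfaces $S=S_0,\dots,S_n=S'$ and of $k$-linear exact
equivalences
\[
\Db(S_i,\beta_i)\simeq \Db(S_{i+1},\alpha_{i+1}),\qquad
\beta_i\in\Br(S_i),\quad \alpha_{i+1}\in\Br(S_{i+1}).
\]
Huybrechts \cite{HuyDer,HuyIso} also proved that such surfaces have isomorphic
Chow motives.

The motive $\h(S)$ has more structure. The intersection product and Poincar\'e
duality make it a Frobenius algebra object; see \S\ref{sec:frob}. The purpose
of this note is to give a simpler proof of the following refinement of
Huybrechts' result.

\begin{mainthm}[Fu--Vial {\cite[Theorem~1]{FV}}]\label{thm:main}
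Let $k$ be any field. If two K3 surfaces $S$ and $S'$ over $k$ are twisted
derived equivalent, then there is an isomorphism of Frobenius algebra objects
$\h(S)\simeq\h(S')$ between their rational Chow motives over $k$.
\end{mainthm}

Over $\C$, this characterizes isogeny.

\begin{maincor}[Fu--Vial {\cite[Corollary~2]{FV}}]\label{cor:torelli}
For complex projective K3 surfaces, isogeny, twisted derived equivalence, and
isomorphism of Chow motives as Frobenius algebra objects are the same relation.
\end{maincor}

\subsection*{Reflections and the grading}
Fu and Vial observed that, by a theorem of Beauville and Voisin \cite{BV}, it
is enough to find $\Gamma\in\CH^2(S\times S')$ with
\begin{equation}\label{eq:goal}
{}^t\Gamma\circ\Gamma=\Delta_S,\qquad
\Gamma\circ{}^t\Gamma=\Delta_{S'},\qquad
\Gamma_*o_S=o_{S'},
\end{equation}
where $o_S=\frac1{24}c_2(S)$. An equivalence provides the Mukai vector $v$ of
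its kernel. This is an invertible correspondence, but it has components in
codimensions $0$ to $4$, and the problem is to extract $\Gamma$ from it.

In \cite{FV}, this is done by splitting $\h(S)$ into an algebraic and a
transcendental summand, using the projectors of Murre and of
Kahn--Murre--Pedrini. The transcendental summands are compared by a weight
argument, which rests on known cases of Murre's vanishing conjecture. The
algebraic summands are compared separately, by Witt cancellation for the
N\'eron--Severi spaces over a separable closure of $k$. The resulting isometry
must be Galois-equivariant in order to descend to $k$.

We replace all of these steps by one observation: \emph{if the third condition
in \eqref{eq:goal} is arranged first, the other two follow.} The cycles
$v_*o_S$ and $o_{S'}$ are isotropic for the Mukai pairing, so one or two
reflections carry the former to the latter in $\CH^*(S')$. After composition
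with these reflections, $v$ has no components of codimension $0$ or $1$, and
its codimension-$2$ component satisfies \eqref{eq:goal}. This argument is given
in full in \S\ref{sec:unitary}.

Sections \ref{sec:frob} and \ref{sec:derived} supply the two ends of the proof,
which are the same as in \cite{FV}: the reduction to \eqref{eq:goal}, and the
passage from an equivalence to its Mukai vector. They rely on the theorems of
Beauville--Voisin and of Canonaco--Stellari, respectively. We include the
details needed for Brauer twists and for arbitrary fields. No result of
\cite{FV} is assumed.

\subsection*{Related constructions}
Moving a vector by reflections is the classical method of proof of Witt's
theorem. Here it is applied to cycles modulo rational equivalence. Modifying an
equivalence so that it fixes the cohomological or numerical class of a point is
familiar from Orlov's derived Torelli theorem \cite{OrlovK3} and from the
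filtered equivalences of Lieblich--Olsson \cite{LO}. Orlov \cite{OrlovMot}
obtains an isomorphism of motives from the middle component of the Mukai vector
when the support of the kernel has the same dimension as the two varieties.
Other normalizations, by exponentials of degree-$2$ classes, are used by Buskin
\cite{Buskin} in cohomology, and by Maulik--Shen--Yin \cite{MSY} and Abuaf
\cite{Abuaf} for homological motives in higher dimension. Abuaf also passes
from a triangular transform to its degree-preserving part.

\subsection*{Notation and conventions}
A K3 surface over $k$ is a smooth projective geometrically connected surface
$S$ with $\omega_S\simeq\cO_S$ and $\HH^1(S,\cO_S)=0$. Chow groups have
rational coefficients. The zero-cycle $o_S:=\frac1{24}c_2(S)$ is defined over
$k$ and has degree $1$ by Noether's formula.

For a cycle $a$, we write $a_i$ for its component of codimension $i$ and
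$\deg a$ for the degree of its zero-dimensional component, and we set
$a^\vee:=\sum(-1)^ia_i$. A \emph{correspondence} from $X$ to $Y$ is any element
$u\in\CH^*(X\times Y)$, not necessarily homogeneous. Its transpose is ${}^tu$,
its action on cycles is $u_*$, and $u^*:=({}^tu)_*$. Composition is given by
$v\circ u=p_{13*}(p_{12}^*u\cdot p_{23}^*v)$. For correspondences between
surfaces, $v_j\circ u_i$ has codimension $i+j-2$, and the morphisms
$\h(S)\to\h(S')$ are the elements of $\CH^2(S\times S')$. General references
are \cite{Andre} and \cite[Chapter~16]{Fulton}.

\section{Unitary correspondences between K3 surfaces}\label{sec:unitary}

Let $S$ and $S'$ be K3 surfaces over $k$. The \emph{adjoint} of
$u\in\CH^*(S\times S')$ is $u^\dagger:={}^tu^\vee$. We call $u$ \emph{unitary}
if
\[
u^\dagger\circ u=\Delta_S\qquad\text{and}\qquad u\circ u^\dagger=\Delta_{S'}.
\]
This section proves the following statement, which is the main step.

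\begin{thm}\label{thm:unitary}
If there is a unitary correspondence $v\in\CH^*(S\times S')$, then there is a
correspondence $\Gamma\in\CH^2(S\times S')$ satisfying \eqref{eq:goal}.
\end{thm}

\subsection{The Mukai pairing and its reflections}
The \emph{Mukai pairing} on the Chow ring of a K3 surface is the symmetric
bilinear form $\langle a,b\rangle:=\deg(a^\vee\cdot b)$. It may be degenerate,
which will not matter.

The ring involution $a\mapsto a^\vee$ commutes with pull-backs, and with
push-forwards along projections of even relative dimension. Hence
$(v\circ u)^\dagger=u^\dagger\circ v^\dagger$, and
\[
\langle u_*a,b\rangle=\deg\bigl(u^\vee\cdot(a^\vee\times b)\bigr)
=\langle a,(u^\dagger)_*b\rangle .
\]
So unitary correspondences are stable under composition and preserve the Mukai
pairing.

\begin{lem}[Reflections]\label{lem:reflection}
Let $x,y\in\CH^*(S')$ satisfy $\langle x,x\rangle=\langle y,y\rangle=0$ and
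$\langle x,y\rangle\neq0$. Then
\[
s_{x,y}:=\Delta_{S'}+\frac{(x-y)^\vee\times(x-y)}{\langle x,y\rangle}
\ \in\ \CH^*(S'\times S')
\]
is unitary, and $(s_{x,y})_*x=y$ in $\CH^*(S')$.
\end{lem}

\begin{proof}
Put $w=x-y$, $c=\langle x,y\rangle$ and $P=\frac1c\,w^\vee\times w$, so that
$P^\dagger=P$. Since $\langle w,w\rangle=-2c$, we have $P\circ P=-2P$. Thus
$s_{x,y}=\Delta_{S'}+P$ is a self-adjoint involution. Since
$\langle w,x\rangle=-c$, we have $P_*x=-w$, and so $(s_{x,y})_*x=x-w=y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unitary}}
Write $o=o_S$ and $o'=o_{S'}$.

\subsubsection{Moving the zero-cycle}\label{sss:move}
We first construct a unitary $u\in\CH^*(S\times S')$ with $u_*o=o'$. The cycles
$o$ and $o'$ are isotropic, hence so is $x:=v_*o$. If
$\langle x,o'\rangle\neq0$, take
\[
u:=s_{x,o'}\circ v .
\]

Suppose that $\langle x,o'\rangle=0$. The linear forms $\langle x,-\rangle$ and
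$\langle o',-\rangle$ on $\CH^*(S')$ are non-zero, as they take the value $1$
on $v_*[S]$ and on $[S']$ respectively. So there is a cycle $y$ on which
neither vanishes. Replacing $y$ by
$y-\frac{\langle y,y\rangle}{2\langle y,o'\rangle}\,o'$ changes neither value
and makes $y$ isotropic. Now take
\[
u:=s_{y,o'}\circ s_{x,y}\circ v .
\]
In both cases Lemma~\ref{lem:reflection} shows that $u$ is unitary and that
$u_*o=o'$.

\subsubsection{A codimension count}
We claim that $\Gamma:=u_2$ satisfies \eqref{eq:goal}. Since
$\HH^1(S,\cO_S)=0$, we can write
\[
u_0=m\,[S\times S'],\qquad u_1=D\times[S']+[S]\times D',
\]
with $m\in\Q$, $D\in\CH^1(S)$ and $D'\in\CH^1(S')$. (Over $\bar k$, the
decomposition of $u_1$ is \cite[Exercise~III.12.6]{Hartshorne}. It therefore
holds over a finite extension of $k$, and we push it forward to $k$ and divide
by the degree.)

The cycle $(u_i)_*o$ has codimension $i$. In codimensions $0$, $1$ and $2$, the
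equality $u_*o=o'$ thus reads
\[
m=0,\qquad D'=0,\qquad \Gamma_*o=o'.
\]
As $u$ is unitary, we also have $(u^\dagger)_*o'=o$, which in codimension $1$
reads $D=0$. Therefore
\[
u=\Gamma+u_3+u_4\qquad\text{and}\qquad
u^\dagger={}^t\Gamma-{}^tu_3+{}^tu_4 .
\]
The codimension-$2$ components of the identities $u^\dagger\circ u=\Delta_S$
and $u\circ u^\dagger=\Delta_{S'}$ are now ${}^t\Gamma\circ\Gamma=\Delta_S$ and
$\Gamma\circ{}^t\Gamma=\Delta_{S'}$. \qed

\section{Motives of K3 surfaces as Frobenius algebra objects}\label{sec:frob}

In this section we explain why \eqref{eq:goal} suffices. The Frobenius algebra
structure on $\h(S)$, as defined in \cite[\S2]{FV}, consists of three
morphisms. The unit is the fundamental class $[S]$. The multiplication
$\h(S)\otimes\h(S)\to\h(S)$ is the small diagonal $\delta_S\in\CH^4(S^3)$. The
duality $\h(S)^\vee\simeq\h(S)(2)$ is the diagonal $\Delta_S$. The counit and
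the comultiplication are obtained from these by dualizing. An isomorphism of
Frobenius algebra objects is thus an isomorphism $\Gamma\colon\h(S)\to\h(S')$
such that
\begin{equation}\label{eq:frob}
\Gamma_*[S]=[S'],\qquad
\Gamma\circ\delta_S=\delta_{S'}\circ(\Gamma\otimes\Gamma),\qquad
\Gamma^{-1}={}^t\Gamma .
\end{equation}

\subsection{The small diagonal, following Beauville--Voisin}

\begin{thm}[Beauville--Voisin]\label{thm:bv}
For a K3 surface $S$ over a field $k$, we have in $\CH^4(S^3)$
\begin{equation}\label{eq:bv}
\delta_S=\sum\bigl(p_{ij}^*\Delta_S\cdot p_l^*o_S-p_i^*o_S\cdot p_j^*o_S\bigr),
\end{equation}
where $(i,j,l)$ runs over $(1,2,3)$, $(1,3,2)$ and $(2,3,1)$.
\end{thm}

For $k=\C$, this is \cite[Theorem~1 and Proposition~3.2]{BV}. The passage to
other fields is standard; compare \cite[\S3]{FVcubic}. Field extensions induce
injections on rational Chow groups, so \eqref{eq:bv} holds for $S$ if and only
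if it holds after some extension of $k$. In characteristic $0$, descend $S$ to
a finitely generated field and embed that field in $\C$. In positive
characteristic, we may assume $k=\bar k$. By Deligne \cite{Deligne}, $S$ is
then the special fibre of a smooth projective family of K3 surfaces over a
discrete valuation ring of characteristic $0$. The identity \eqref{eq:bv} for
the generic fibre specializes term by term to the one for $S$
\cite[\S20.3]{Fulton}.

\subsection{A criterion for isomorphism, following Fu--Vial}
The next argument is that of \cite[\S3.1]{FV}.

\begin{prop}\label{prop:frob}
A correspondence $\Gamma\in\CH^2(S\times S')$ satisfying \eqref{eq:goal} is an
isomorphism of Frobenius algebra objects $\h(S)\to\h(S')$.
\end{prop}

\begin{proof}
The third identity of \eqref{eq:frob} is part of \eqref{eq:goal}. Recall
Lieberman's formula $(a\otimes b)_*\gamma=b\circ\gamma\circ{}^ta$ for
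correspondences \cite[\S3.1.4]{Andre}. It gives
$(\Gamma\otimes\Gamma)_*\Delta_S=\Gamma\circ{}^t\Gamma=\Delta_{S'}$. Since also
$\Gamma_*o_S=o_{S'}$, the map $(\Gamma^{\otimes3})_*$ sends each term on the
right of \eqref{eq:bv} to the corresponding term for $S'$. Hence
\[
\delta_{S'}=(\Gamma^{\otimes 3})_*\delta_S
=\Gamma\circ\delta_S\circ({}^t\Gamma\otimes{}^t\Gamma).
\]
Composing on the right with $\Gamma\otimes\Gamma$ gives the second identity of
\eqref{eq:frob}. In particular, $\Gamma_*\colon\CH^*(S)\to\CH^*(S')$ is a
multiplicative bijection, so it sends $[S]$ to $[S']$.
\end{proof}

\section{Twisted derived equivalent K3 surfaces}\label{sec:derived}

It remains to recall why an equivalence gives a unitary correspondence, and to
conclude.

\subsection{Mukai vectors of twisted kernels}
The following is well known; see Mukai \cite{Mukai} and Orlov \cite{OrlovMot}
for the untwisted case, and Huybrechts \cite[\S2.1]{HuyIso} for the twisted
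one. We write out a proof using Yoshioka's normalization of the twisted Chern
character \cite{Yoshioka}. It involves only ordinary Chern characters and works
in every characteristic.

\begin{prop}\label{prop:mukai}
Let $S$ and $S'$ be K3 surfaces over $k$, with Brauer classes $\alpha$ and
$\alpha'$. A $k$-linear exact equivalence $\Db(S,\alpha)\simeq\Db(S',\alpha')$
gives rise to a unitary correspondence in $\CH^*(S\times S')$.
\end{prop}

\begin{proof}
All functors are derived; see \cite[Chapters~2 and~3]{Caldararu} for their
formalism on twisted sheaves. By Canonaco--Stellari \cite[Theorem~1.1]{CS},
every $k$-linear exact equivalence between twisted derived categories of smooth
projective varieties has a Fourier--Mukai kernel, unique up to isomorphism. Let
$\cE\in\Db(S\times S',\alpha^{-1}\boxtimes\alpha')$ be the kernel of our
equivalence. The inverse of an equivalence is its adjoint, and the canonical
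bundles are trivial. By Grothendieck duality, the kernel of the inverse is
therefore $\cE^\dagger:=\cE^\vee[2]$, viewed on $S'\times S$. Uniqueness of
kernels gives
\begin{equation}\label{eq:inverse}
\cE^\dagger\circ\cE\simeq\cO_{\Delta_S}\qquad\text{and}\qquad
\cE\circ\cE^\dagger\simeq\cO_{\Delta_{S'}},
\end{equation}
where $\circ$ denotes convolution.

Choose a non-zero $\alpha$-twisted vector bundle $G$ on $S$. Let
$\tau\in\CH^*(S)$ be the class with constant term $1/\rk G$ such that
\[
\tau^2\cdot\ch(G\otimes G^\vee)=\td(S).
\]
Neither $\ch(G\otimes G^\vee)$ nor $\td(S)$ has a component of codimension $1$,
so $\tau^\vee=\tau$. Choose $G'$ and $\tau'$ in the same way on $(S',\alpha')$.
The complex $\cE\otimes(G\boxtimes G'^\vee)$ is untwisted, and we set
\[
v(\cE):=\ch\bigl(\cE\otimes(G\boxtimes G'^\vee)\bigr)\cdot(\tau\times\tau').
\]
The same recipe applies to a kernel between any two twisted K3 surfaces
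equipped with such bundles. For trivial twists and trivial line bundles, it is
the usual Mukai vector. Dualizing a complex applies $(-)^\vee$ to its Chern
character, so $v(\cE^\dagger)=v(\cE)^\dagger$. By \eqref{eq:inverse}, it now
suffices to check that $v$ respects identities and composition.

Grothendieck--Riemann--Roch for the diagonal embedding $\iota$ gives
\[
v(\cO_{\Delta_S})
=\iota_*\bigl(\ch(G\otimes G^\vee)\cdot\td(S)^{-1}\cdot\tau^2\bigr)=\Delta_S .
\]
Next, let $\cF$ be a kernel from $(S',\alpha')$ to $(S'',\alpha'')$, and
consider the untwisted complex
$\cK:=p_{12}^*\cE\otimes p_{23}^*\cF\otimes p_{13}^*(G\boxtimes G''^\vee)$. By
the projection formula,
$p_{13*}\cK\simeq(\cF\circ\cE)\otimes(G\boxtimes G''^\vee)$. So
Grothendieck--Riemann--Roch for $p_{13}$ gives
\begin{align*}
v(\cF)\circ v(\cE)
&=p_{13*}\Bigl(\ch(\cK)\cdot
   p_2^*\bigl(\tau'^2\cdot\ch(G'\otimes G'^\vee)\bigr)\Bigr)
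   \cdot(\tau\times\tau'')\\
&=p_{13*}\bigl(\ch(\cK)\cdot p_2^*\td(S')\bigr)\cdot(\tau\times\tau'')
 =v(\cF\circ\cE).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Isomorphisms of Frobenius algebra objects can be composed, so we need only
treat one equivalence $\Db(S,\alpha)\simeq\Db(S',\alpha')$.
Proposition~\ref{prop:mukai} provides a unitary correspondence.
Theorem~\ref{thm:unitary} turns it into a correspondence $\Gamma$ satisfying
\eqref{eq:goal}, and $\Gamma$ is an isomorphism of Frobenius algebra objects by
Proposition~\ref{prop:frob}. \qed

\begin{rmk}[A closed formula]
Put $v=v(\cE)$. The number $r=\langle v_*o_S,o_{S'}\rangle$ is the rank of
$\cE$. If $r\neq0$, we are in the first case of \S\ref{sss:move}. With
$w=v_*o_S-o_{S'}$, we then have $u=v+\frac1r\,v^*(w^\vee)\times w$ and
$v^*(w^\vee)=((v^\dagger)_*w)^\vee=o_S-v^*o_{S'}$. The isomorphism of
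Theorem~\ref{thm:main} is therefore
\[
\Gamma=\Bigl(v-\frac1r\,(v^*o_{S'}-o_S)\times(v_*o_S-o_{S'})\Bigr)_2 .
\]
\end{rmk}

\subsection{Proof of Corollary \ref{cor:torelli}}
Isogenous K3 surfaces are twisted derived equivalent by
\cite[Corollary~1.4]{HuyIso}. Twisted derived equivalence gives an isomorphism
of Frobenius algebra objects by Theorem~\ref{thm:main}. Finally, such an
isomorphism $\Gamma$ induces an isomorphism of Hodge structures
$\HH^2(S,\Q)\to\HH^2(S',\Q)$, which is an isometry because
$\Gamma^{-1}={}^t\Gamma$. \qed

\end{document}
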